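\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}

\title{Anomalous exponent and scaling operators of the $\psi^4_d$ fermionic
fixed point via the linearized renormalization map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giuliani, Mastropietro, Rychkov and Scola constructed the Renormalization Group
(RG) fixed point of fractional symplectic fermions with sources for the field
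and for the density. They proved that the two response functions are analytic
and discretely scale invariant, with a naive and an anomalous exponent
respectively, and that they agree with two-point functions of almost-local
operators up to stretched exponentially small terms. We give a short proof of
these results, for every rescaling parameter $\gamma>1$. The multiscale tree
expansions are replaced by a single-scale estimate, which shows that the
linearized RG map has a spectral gap. The operators are right eigenvectors of
this map, the fixed point expectation is a left eigenvector, and each response
function is the sum of all the dilates of one rapidly decaying function.
\end{abstract}

\tableofcontents

\section{Introduction}

In Wilson's picture of critical phenomena, a critical system is governed by a
fixed point of the renormalization group (RG), and its exponents are read off
from the RG map linearized at that point \cite{We72}. Long-range models are a
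natural place to make this rigorous, because a fractional kinetic term provides
a small parameter $\eps$ in integer dimension. Interacting fixed points of this
kind were constructed by Gaw\k{e}dzki and Kupiainen for fermions \cite{GK85b}
and by Brydges, Mitter and Scoppola for bosons \cite{BMS03}; see \cite{Sl18}
for bosonic critical exponents.

For fractional symplectic fermions, Giuliani, Mastropietro and Rychkov
\cite{GMR21} constructed a fixed point $H^*$ which is analytic in $\eps$, and
Greenblatt \cite{Gr24} treated the continuous flow. Giuliani, Mastropietro,
Rychkov and Scola \cite{GMRS} then added sources and proved two
{\bf main results}:
\begin{enumerate}
\item The fixed point has a unique analytic extension to non-zero sources. Its
field and density response functions are discretely scale invariant, and the
density has an anomalous exponent, analytic in $\eps$.
\item These response functions differ from the two-point functions of two
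almost-local operators by terms with stretched exponential decay.
\end{enumerate}
Their proof expands the fixed point in multiscale trees. These are summed first
in a weighted $L^1$ norm and then in a mixed $L^1/L^\infty$ norm, and a further
family of trees, with constrained scale labels, is summed for the second result.

We prove both results without multiscale expansions, using three observations.
First, the fixed point equation is triangular in the sources: it is an
eigenvalue problem at first order, and an inhomogeneous linear equation at each
higher order. Second, if every field $\psi$ carries a large weight in the norm,
then integrating out one scale is a small perturbation of the identity. The
linearized RG map therefore inherits the spectral gap of the dilatation, however
close $\gamma$ is to $1$. Third, the same gap makes the fixed point expectation
a bounded functional, invariant under the linearized map. Applying it to the
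second order equation gives
\begin{equation}\label{eq:idea}
\text{response function}=\sum_{k\in\mathbb Z}\gamma^{2k\Delta}b(\gamma^kx),
\qquad
\text{correction term}=\sum_{k\ge1}\gamma^{2k\Delta}b(\gamma^kx),
\end{equation}
where $b$ is bounded and decays like a stretched exponential. The first sum is
visibly scale invariant, and the second is visibly small at large distances.

Several ingredients come from earlier work. Fixed points with sources, and the
linear equation for the product of two operators, are familiar at a formal level
in the exact RG literature; see \cite{Ro10} and especially
\cite[Section III]{PS17}. A composite field with anomalous dimension was
constructed rigorously for a hierarchical model in \cite{ACG13}. Our
Lemma~\ref{lem:S} is a weighted, multilinear variant of the norm bound of
Salmhofer and Wieczerkowski \cite[Theorem 1]{SW00}. From \cite{GMRS} we take the
definitions, the zero momentum argument for the field exponent, the one-loop
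terms, and the device of bounding one propagator in $L^\infty$; a contraction
argument under further restrictions on $\gamma$ is also suggested there. No
result of \cite{GMRS} is used. Our inputs are the standard single-scale bounds
\eqref{eq:M}--\eqref{eq:GKL} and the source-free fixed point $H^*$, which are
inputs of \cite{GMRS} as well.

\medskip

{\bf Outline.} Section~\ref{sec:model} contains the definitions and the
statements, and Section~\ref{sec:RG} the estimates on one RG step.
Section~\ref{sec:FP} solves the fixed point equation.
Sections~\ref{sec:resp} and~\ref{sec:corr} prove the two formulas in
\eqref{eq:idea}. Appendix~\ref{app:A} computes the anomalous exponent at first
order. Appendix~\ref{app:B}, which the reader who accepts \cite{GMR21} may skip,
shows that the same estimates also produce $H^*$.

\section{The model and the main results}\label{sec:model}

\subsection{Potentials and observables}

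Fix $d\in\{1,2,3\}$, an even $N\ge4$ with $N\ne8$, and $\gamma>1$. Let $\chi$ be
a radial, radially decreasing cutoff, equal to $1$ for $|k|\le1/2$ and to $0$
for $|k|\ge1$, in the Gevrey class of order $1/\sigma$, with $0<\sigma<1$. The
parameter $\eps$ is complex, with $|\eps|\le1/100$ throughout. Put
$[\psi]=d/4-\eps/2$ and
\begin{equation}
g_h(x)=\int\frac{d^dk}{(2\pi)^d}\,
\frac{\chi(\gamma^{-h}k)-\chi(\gamma^{1-h}k)}{|k|^{d/2+\eps}}\,e^{ik\cdot x}
=\gamma^{2h[\psi]}g_0(\gamma^hx).
\end{equation}
The Grassmann field $\psi_a$, $1\le a\le N$, has covariance $\Omega_{ab}g_h$ on
scale $h$, where $\Omega$ is the standard symplectic matrix. We write
$\psi\cdot\psi'=\sum_{a,b}\Omega_{ab}\psi_a\psi'_b$, $\psi^2=\psi\cdot\psi$ and
$\psi^4=(\psi^2)^2$. The sources are a Grassmann field $\phi_a$ and a commuting
field $J$.

A \emph{potential} is a formal sum of even, non-constant monomials
\[
\int V_{n,m,l,p}(\boldsymbol x,\boldsymbol y,\boldsymbol z)\,
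\phi(x_1)\cdots\phi(x_n)\,J(y_1)\cdots J(y_m)\,\Psi(z_1)\cdots\Psi(z_l).
\]
Each $\Psi$ is one of the symbols $\psi_a$, $\partial_\mu\psi_a$, the number of
differentiated fields is $p$, and indices are summed over. We call $(n,m,l,p)$
the \emph{label} and $n+m$ the \emph{order} of the monomial, and $V_k$ is the
part of $V$ of order $k$. Kernels may contain delta functions, that is, they are
measures. They are (anti)symmetrized, translation invariant and $Sp(N)$
invariant. We set
\begin{equation}\label{eq:norm}
\|V\|_\rho=\sum_{n,m,l,p}\rho^{\,l}\int^*|V_{n,m,l,p}|\,e^{c\,\St^\sigma}.
\end{equation}
Here $\int^*$ sums over all indices and integrates over all points but one,
$\St$ is the length of the shortest tree joining the points (extra vertices
allowed), and $c>0$ is small enough for \eqref{eq:M} to hold. The constant
$\rho$ is large and will be fixed in Section~\ref{sec:FPE}. We require
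$\|V_k\|_\rho<\infty$ for each $k$; the sum over $k$ is formal.

An \emph{observable} $F$ is a sum of monomials in $\Psi$ alone, of either
parity, whose kernels $F_l$ are finite measures. No invariance is imposed, and a
constant term $F|_{\psi=0}$ is allowed. Its norm has no weight:
$\|F\|_\rho=\sum_{l\ge0}\rho^l\int|F_l|$. A potential linear in $J$ can be
written as $\int J(x)\cO(x)\,dx$, where the observables $\cO(x)$ are translates
of each other. We call $\cO$ its \emph{density}, and similarly for $\phi$.

\subsection{The RG map}

The RG map is $R=DTS$. The \emph{integration} is
\[
S(V)=\sum_{s\ge1}\frac1{s!}S_s(V,\dots,V),\qquad
S_s(U_1,\dots,U_s)=\big\langle U_1(\psi+\xi);\cdots;U_s(\psi+\xi)\big\rangle,
\]
where the brackets are connected expectations over a Gaussian field $\xi$ of
covariance $\Omega g_0$. For potentials, the term containing no fields and no
sources is dropped.

The \emph{dilatation} depends on two exponents $\Delta_1=[\psi]+\eta_1$ and
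$\Delta_2=2[\psi]+\eta_2$. It is the substitution
\[
D:\quad \psi\mapsto\gamma^{-[\psi]}\psi(\cdot/\gamma),\qquad
\phi\mapsto\gamma^{\Delta_1-d}\phi(\cdot/\gamma),\qquad
J\mapsto\gamma^{\Delta_2-d}J(\cdot/\gamma).
\]
It shrinks the configuration of points of a kernel by the factor $\gamma$, and
multiplies its $\int^*$-mass by $\gamma^{\Re D_{\rm sc}}$, where
\[
D_{\rm sc}=d-n(d-\Delta_1)-m(d-\Delta_2)-l[\psi]-p .
\]
We call a label \emph{irrelevant} unless it is one of
\begin{equation}\label{eq:labels}
(0,0,2,0),\ (0,0,2,1),\ (0,0,4,0),\ (1,0,1,0),\ (0,1,2,0);
\qquad (0,1,0,0),\ (0,2,0,0).
\end{equation}
A potential is \emph{trimmed} if its monomials with the first five labels add up
to a linear combination of
\[
\textstyle\int\psi^2,\qquad\int\psi^4,\qquad
e_1=\int\sum_a\phi_a\psi_a,\qquad e_2=\int J\psi^2 .
\]

The \emph{trimming} $T$ restores this form. In a monomial with label $(1,0,1,0)$
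or $(0,1,2,0)$ and source at $y$, it substitutes
\begin{equation}\label{eq:T}
\prod_j\psi(z_j)=\prod_j\psi(y)
+\int_0^1dt\,\frac{d}{dt}\prod_j\psi\big(y+t(z_j-y)\big).
\end{equation}
By $Sp(N)$ invariance the first term gives a multiple of $e_1$ or $e_2$. The
second, written in terms of $\partial\psi$, has $p=1$ and is irrelevant. The
action of $T$ on the first three labels is analogous \cite[Section 5.2]{GMR21}.
On all other labels, and on trimmed potentials, $T$ is the identity.

\subsection{The fixed point potential}

Let $\omega=|\mathbb S^{d-1}|/(2\pi)^d$. We use the following properties of the
fixed point of \cite[Section 6 and Appendix J]{GMR21}; they are also proved in
Appendix~\ref{app:B}. The potential $H^*$ is trimmed, has order zero, and
satisfies $RH^*=H^*$. For every $\rho$ it is analytic near $\eps=0$ in the norm
\eqref{eq:norm}, and
\begin{equation}\label{eq:H}
H^*=\nu^*\!\int\psi^2+\lambda^*\!\int\psi^4+O(\eps^2),\qquad
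\nu^*=O(\eps),\qquad \lambda^*=\frac{\eps}{2(N-8)\omega}+O(\eps^2).
\end{equation}

\begin{definition}\label{def}
A \emph{fixed point potential} is a trimmed $V^*$, together with exponents
$\Delta_1,\Delta_2$, such that $RV^*=V^*$ and: (1) its part of order zero is
$H^*$; (2) the coefficients of $e_1$ and $e_2$ equal $1$; (3) $\eta_1,\eta_2$
are analytic in $\eps$ and vanish at $\eps=0$; (4) its kernels are analytic in
$\eps$, and at $\eps=0$ they are those of the Gaussian fixed point
$\lim_{n\to\infty}R^n(e_1+e_2)$.
\end{definition}

\begin{remark}\label{rem:exc}
This is \cite[Definition 2.3]{GMRS}. There, as here, the last two labels in
\eqref{eq:labels} need an interpretation. For $(0,1,0,0)$ the Gaussian limit
diverges, so this constant is determined by the fixed point equation alone. For
$(0,2,0,0)$ the Gaussian limit is $-N(\sum_{h\ge1}g_h)^2$, which is not
integrable at the origin. This kernel is therefore understood as a function of
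two distinct points, decaying faster than any power of their distance, and it is
left out of the norm. This is how the two kernels are constructed in
\cite[Sections 4.1 and 5]{GMRS}. The condition $\|V_k\|_\rho<\infty$ makes
explicit the summability in $l$ that is needed to define $R$. The solution of
\cite{GMRS} satisfies it for any $\rho$ when $\eps$ is small
\cite[Remark 4.1]{GMRS}, so it coincides with ours.
\end{remark}

\subsection{Response functions and almost-scaling operators}

Let $d\mu_{[h,0]}$ have covariance $\Omega\sum_{h<j\le0}g_j$. Integrating one
scale at a time gives, for any $V$ whose part of order zero is $H^*$,
\begin{equation}\label{eq:W}
\log\frac{\int d\mu_{[h,0]}\,e^{V}}{\int d\mu_{[h,0]}\,e^{H^*}}
=\big(D^hR^{|h|}V\big)\big|_{\psi=0}.
\end{equation}
Like \cite{GMRS}, we work directly in infinite volume, where the right side is
the meaning of the left side. The expectation $\langle F\rangle_{H^*}$ of an
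observable is the limit, as $h\to-\infty$, of the coefficient of $t$ in
\eqref{eq:W} for $V=H^*+tF$, with $t$ a formal parameter. For $V=V^*$,
\eqref{eq:W} equals $W_h=(D^hV^*)|_{\psi=0}$. The \emph{response functions} are,
for $x\ne0$,
\begin{equation}\label{eq:GF}
\mathcal G^*_{ab}(x)=\lim_{h\to-\infty}
\frac{\delta^2W_h}{\delta\phi_a(x)\delta\phi_b(0)},\qquad
\mathcal F^*(x)=\lim_{h\to-\infty}\frac{\delta^2W_h}{\delta J(x)\delta J(0)} .
\end{equation}
All derivatives with respect to sources are taken at $\phi=J=0$.

Let $\cO^{(i)}(x)$ and $Q^{(i)}(x,y)$ be the first and second derivatives of
$V^*$ with respect to $\phi$ (for $i=1$) or $J$ (for $i=2$). Differentiating
\eqref{eq:W} twice gives
\[
\mathcal G^*(x)=\langle\cO^{(1)}(x)\,\cO^{(1)}(0)\rangle_{H^*}+\mathcal E_1(x),
\qquad
\mathcal F^*(x)=\langle\cO^{(2)}(x);\cO^{(2)}(0)\rangle_{H^*}+\mathcal E_2(x),
\]
with the \emph{correction terms}
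$\mathcal E_i(x)=\langle Q^{(i)}(x,0)\rangle_{H^*}$.

\subsection{Main results}

The following are Theorems 2.4 and 2.5 of \cite{GMRS}. Constants denoted by $C$
do not depend on $\eps$, on positions or on scale indices.

\begin{theorem}[Anomalous exponent and discrete scale invariance]\label{th:1}
There is $\eps_0>0$ such that a unique fixed point potential $V^*$ exists for
$|\eps|<\eps_0$. The limits \eqref{eq:GF} exist for all $x\ne0$. The potential,
the exponents and the response functions are analytic in this disk, and for all
$k\in\mathbb Z$
\begin{equation}\label{eq:scale}
\mathcal G^*(\gamma^kx)=\gamma^{-2k\Delta_1}\mathcal G^*(x),\qquad
\mathcal F^*(\gamma^kx)=\gamma^{-2k\Delta_2}\mathcal F^*(x).
\end{equation}
Moreover $\Delta_1=[\psi]$ and $\Delta_2=2[\psi]+\eta_2$, with
\begin{equation}\label{eq:eta}
\eta_2=2\eps\,\frac{N-2}{N-8}+O(\eps^2).
\end{equation}
\end{theorem}

\begin{theorem}[Almost-scaling operators]\label{th:2}
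For $x\neq0$ and $i=1,2$, the correction terms are analytic in the same disk,
and
\[
|\mathcal E_i(x)|\le C\,e^{-\frac c2|x|^\sigma}
\big(\min\{1,|x|\}\big)^{-2\Re\Delta_i}.
\]
\end{theorem}

\section{Bounds on the renormalization map and fixed point equation}
\label{sec:RG}

Put $q=\gamma^{-1/32}<1$. The integration will lower the parameter of the norm
from $\rho$ to $q\rho$, and the dilatation will restore it.

\subsection{Integrating out}

We need two standard facts, both uniform in $\eps$. Since $\hat g_0$ is a
compactly supported Gevrey function, for $c$ small enough \cite[(4.15)]{GMR21}
\begin{equation}\label{eq:M}
|\partial^\alpha g_0(x)|\le M(x):=Ce^{-2c|x|^\sigma},\qquad|\alpha|\le2 .
\end{equation}
Next, let $\Xi_i$ be a product of $f_i$ fields $\xi_a(z)$ or
$\partial_\mu\xi_a(z)$. The Gaw\k{e}dzki--Kupiainen--Lesniewski bound
\cite{GK85a,Le87}, in the form of \cite[(5.39) and Appendix D]{GMR21}, states
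that for some constant $\kappa$
\begin{equation}\label{eq:GKL}
|\langle\Xi_1;\cdots;\Xi_s\rangle|\le
\kappa^{\sum_if_i-2(s-1)}\sum_{\mathcal T}\prod_{(z,z')\in\mathcal T}M(z-z').
\end{equation}
Here $\mathcal T$ runs over the sets of $s-1$ disjoint pairs of fields, called
lines, that connect the $s$ clusters $\Xi_i$. For $s=1$ this is the
Gram--Hadamard bound.

\begin{lemma}\label{lem:S}
Let $\delta>0$. For all sufficiently large $\rho$,
\begin{equation}\label{eq:S}
\|S_1U_1-U_1\|_{q\rho}\le\delta\|U_1\|_\rho,\qquad
\|S_s(U_1,\dots,U_s)\|_{q\rho}\le(s-2)!\,\delta^{s-1}\prod_i\|U_i\|_\rho
\quad(s\ge2),
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] All the $U_i$ are potentials.
\item[(ii)] $U_1$ is an observable, and the others are potentials of order zero.
\item[(iii)] $U_1,U_2$ are potentials of order one, with densities
$\cO_1,\cO_2$, the others have order zero, and the left side of the second
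inequality is replaced by
\[
e^{c|x-y|^\sigma}\,\|S_s(\cO_1(x),\cO_2(y),U_3,\dots,U_s)\|_{q\rho},
\qquad x,y\in\mathbb R^d .
\]
\end{enumerate}
These multilinear maps are analytic in $\eps$.
\end{lemma}

\begin{proof}
We may assume that $U_i$ is a monomial with $l_i$ fields $\Psi$. Choose which of
them are replaced by $\xi$, apply \eqref{eq:GKL}, and fix $\mathcal T$. Let $K$
be the larger of the $L^1$ and $L^\infty$ norms of $M(x)e^{c|x|^\sigma}$.

The lines, together with trees joining the points of each $U_i$, connect all the
points. Since $t\mapsto t^\sigma$ is subadditive, the weight of the output is at
most the product of the weights of the $U_i$ and of a factor
$e^{c|z-z'|^\sigma}$ per line. Integrate the clusters one at a time, from the
leaves of $\mathcal T$ towards $U_1$. This gives at most $K^{s-1}$ times the
product of the masses of the kernels, weighted as in their norms. Case (ii) is
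the same, with no weight on $U_1$ or on the output. In case (iii),
$e^{c|x-y|^\sigma}$ is bounded by the same product of weights. We bound one line
on the path from $U_1$ to $U_2$ by its supremum, and integrate the two remaining
subtrees towards $x$ and $y$. The result is again the same.

It remains to count. Given a tree on $\{1,\dots,s\}$ with degrees $d_i$, the
fields of $U_i$ that carry its lines can be chosen in $l_i!/(l_i-d_i)!$ ways.
Every other field is either external, with a factor $q\rho$, or contracted, with
a factor $\kappa$. Put $a=(1-q)\rho-\kappa>0$. By the binomial theorem,
\begin{equation}\label{eq:binom}
\frac{l_i!}{(l_i-d_i)!}\,(q\rho+\kappa)^{l_i-d_i}\le d_i!\,a^{-d_i}\rho^{l_i}.
\end{equation}
We have $\sum_id_i=2s-2$, and by Cayley's formula there are
$(s-2)!/\prod_i(d_i-1)!$ trees with given degrees. Hence
\[
\sum_{\rm trees}\prod_id_i!=(s-2)!\sum_{d_1+\dots+d_s=2s-2}\ \prod_id_i
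=(s-2)!\binom{3s-3}{s-2}\le(s-2)!\,8^{s-1}.
\]
This proves the second inequality as soon as $8K/a^2\le\delta$. For the first,
the corresponding factor is
$(q\rho+\kappa)^l-(q\rho)^l\le\kappa l(q\rho+\kappa)^{l-1}\le(\kappa/a)\rho^l$,
by \eqref{eq:binom}. Since $a\to\infty$ as $\rho\to\infty$, both inequalities
follow. The integrands are analytic in $\eps$ and are dominated uniformly, which
gives analyticity.
\end{proof}

\subsection{Trimming and dilatation}

\begin{lemma}\label{lem:D}
Let $|\eta_1|,|\eta_2|\le1/100$. If $U$ is a potential with only irrelevant
labels, or an observable with no constant term, then
$\|DU\|_\rho\le q\|U\|_{q\rho}$. For every potential,
$\|DTU\|_\rho\le C_T\|U\|_{q\rho}$, with $C_T\ge1$ independent of $\rho$. These
maps are analytic in $\eps,\eta_1,\eta_2$.
\end{lemma}

\begin{proof}
Let $t=3n+2m+l$, which is even. At $\eps=\eta_i=0$ we have
$-D_{\rm sc}=\frac d4(t-4)+p$. An irrelevant label has $t\ge6$, or $t=4$ and
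$p\ge1$, or $t=p=2$. In each case $-D_{\rm sc}\ge t/12$. Restoring $\eps$ and
$\eta_i$ changes $D_{\rm sc}$ by at most $t/100$, so
$\Re D_{\rm sc}\le-t/16$. As $D$ does not increase $\St$, the norm of the
monomial is multiplied by at most $q^{2t}q^{-l}\le q$. For an observable with
$l\ge1$ the factor is $\gamma^{-l\Re[\psi]-p}q^{-l}\le q$.

Only the finitely many labels \eqref{eq:labels} remain. The substitution
\eqref{eq:T} preserves $l$, does not increase $\St$, and multiplies the kernel
by at most $C\,\St$. (At order zero, a case used only in Appendix~\ref{app:B},
up to two powers of $\St$ appear \cite[Appendix C]{GMR21}.) The dilatation
absorbs such factors, because
$\sup_{u\ge0}(1+u)^2e^{c(u/\gamma)^\sigma-cu^\sigma}<\infty$. Analyticity holds
label by label, and hence in norm by the uniform bounds.
\end{proof}

\subsection{Fixed point equation}\label{sec:FPE}

We now fix the constants. Put $r=(1-q)/3$ and $\delta=r/(9C_T)$. Take any $\rho$
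large enough for Lemma~\ref{lem:S}, and then $\eps_0$ so small that $H^*$ is
analytic and $\|H^*\|_\rho\le1$ for $|\eps|<\eps_0$. The derivatives of $S$ at
$H^*$ are
\[
E_j(U_1,\dots,U_j)=\sum_{s\ge0}\frac1{s!}\,
S_{j+s}(U_1,\dots,U_j,H^*,\dots,H^*).
\]
By \eqref{eq:S} they are bounded multilinear maps from $\|\cdot\|_\rho$ to
$\|\cdot\|_{q\rho}$, analytic in $\eps$. For potentials and for observables,
\begin{equation}\label{eq:E1}
\|E_1U-U\|_{q\rho}\le\Big(\delta+\sum_{s\ge1}\frac{\delta^s}{s}\Big)\|U\|_\rho
\le3\delta\|U\|_\rho=\frac{r}{3C_T}\|U\|_\rho .
\end{equation}
Since $T$ is the identity at orders $k\ge2$, the equation $RV=V$ for
$V=H^*+\sum_{k\ge1}V_k$ reads
\begin{align}
V_1&=DTE_1V_1,\label{eq:FP1}\\
V_k&=DE_1V_k+\sum_{j=2}^k\frac1{j!}
\sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}DE_j(V_{k_1},\dots,V_{k_j}),
\qquad k\ge2.\label{eq:FPk}
\end{align}

A monomial with $l=0$ is fixed by $S_1$ and annihilated by $S_s$ for $s\ge2$, so
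it enters no equation but its own. In particular, the coefficient $\alpha$ of
$\int J$ obeys $\alpha=\gamma^{\Delta_2}(\alpha+\alpha')$, where $\alpha'$
depends analytically on $\eps$ and on the other kernels of $V_1$. As
$|\gamma^{\Delta_2}|>1$, this determines $\alpha$ uniquely and analytically. We
discard this kernel from now on, and we postpone the kernel $(0,2,0,0)$ to
Section~\ref{sec:resp}.

\section{Solution to the fixed point equation via the spectral gap}
\label{sec:FP}

We shall apply the following standard piece of perturbation theory \cite{Kato}
to $e_1$, to $e_2$ and to the observable $1$.

\begin{lemma}\label{lem:gap}
Let $X=\mathbb Ce\oplus Y$ be a Banach space with $\|te+y\|=\|te\|+\|y\|$.
Suppose that $A^0e=e$, $A^0Y\subset Y$, $\|A^0|_Y\|\le q$ and
$\|A-A^0\|\le r/3$. Then the spectrum of $A$ in $\{|z|\ge q+r\}$ consists of one
simple eigenvalue $Z$, with $|Z-1|<r$. Its spectral projection $\Pi$ satisfies
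\[
\|\Pi\|\le\tfrac32,\qquad \Pi e\notin Y,\qquad
\|A^n-Z^n\Pi\|\le\tfrac2r\,(q+r)^n .
\]
Both $Z$ and $\Pi$ are analytic in $A$.
\end{lemma}

\begin{proof}
On the set $\{|z|\ge q+r,\ |z-1|\ge r\}$ we have $\|(z-A^0)^{-1}\|\le1/r$. By
the Neumann series, $(z-A)^{-1}$ exists there and differs from $(z-A^0)^{-1}$ by
at most $1/(2r)$. Integrating over $|z-1|=r$ gives a projection $\Pi$, analytic
in $A$, within distance $1/2$ of the projection onto $\mathbb Ce$ along $Y$.
Hence $\Pi$ has rank one and $\Pi e\notin Y$. Integrating $z^n(z-A)^{-1}$ over
$|z|=q+r$ gives the last bound.
\end{proof}

\subsection{First order. Analyticity of the scaling exponents}

Let $X_i=\mathbb Ce_i\oplus Y_i$ be the space of trimmed potentials of order one
with source $\phi$ (for $i=1$) or $J$ (for $i=2$), where $Y_i$ consists of the
irrelevant terms. Let $\pi(v)$ be the coefficient of $e_i$ in $v\in X_i$. The
operators on $X_i$
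\[
A_i=\gamma^{-\eta_i}DTE_1,\qquad A_i^0=\gamma^{-\eta_i}D
\]
do not depend on $\eta_1,\eta_2$. Their difference is
$\gamma^{-\eta_i}DT(E_1-1)$, so by Lemma~\ref{lem:D} (with $\eta_i=0$) and
\eqref{eq:E1} they satisfy the hypotheses of Lemma~\ref{lem:gap}.

Equation \eqref{eq:FP1} and condition (2) of Definition~\ref{def} say that
$V_1=v_1+v_2$, with $A_iv_i=\gamma^{-\eta_i}v_i$ and $\pi(v_i)=1$. By
Lemma~\ref{lem:gap}, an analytic solution is
\begin{equation}\label{eq:v}
\eta_i=-\log_\gamma Z_i,\qquad v_i=\frac{\Pi_ie_i}{\pi(\Pi_ie_i)},
\end{equation}
and there is no other solution with $\eta_i$ small. At $\eps=0$ we have $H^*=0$
and $A_ie_i=e_i$, so that $\eta_i=0$ and $v_i=e_i$. We reduce $\eps_0$, for the
last time, so that $|\eta_i|\le1/100$ and the $v_i$ are bounded in the disk. The
expansion \eqref{eq:eta} is computed in Appendix~\ref{app:A}.

\subsection{The scaling exponent \texorpdfstring{$\Delta_1$}{Delta1}}

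For $v$ linear in $\phi$, let $\bar v$ be obtained by taking $\phi$ constant,
that is, by integrating each kernel over the position of $\phi$. This operation
commutes with $E_1$. Suppose that $v\in X_1$ and that $\bar v$ has only terms
with $l=1$. By translation invariance, each of them is a multiple of some
$\int\Psi(z)\,dz$. Contracting this field gives zero, because $g_0$ and its
derivatives have zero integral. Hence $\overline{E_1v}=\bar v$.

On potentials linear in $\phi$, the map $T$ changes only the terms with $l=1$,
and the coefficient of $e_1$ that it produces can be read off at constant
$\phi$. Therefore $\pi(A_1v)=\pi(v)$, and $\overline{A_1v}$ again has only terms
with $l=1$. Starting from $v=e_1$, we get $\pi(A_1^ne_1)=1$ for all $n$. By
Lemma~\ref{lem:gap}, $Z_1^{-n}$ converges to $\pi(\Pi_1e_1)\ne0$. Thus $Z_1=1$
and $\Delta_1=[\psi]$.

\subsection{Higher orders}\label{sec:higher}

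At orders $k\ge2$ all the labels under consideration are irrelevant. By
Lemma~\ref{lem:D} and \eqref{eq:E1},
\[
\|DE_1\|\le q(1+r/3)<1,
\]
uniformly in $k$. The last term of \eqref{eq:FPk} is a finite sum involving only
lower orders. By induction, \eqref{eq:FPk} has a unique solution $V_k^*$ of
finite norm. It is given by the Neumann series for $(1-DE_1)^{-1}$, and it is
analytic in the whole disk $|\eps|<\eps_0$.

At $\eps=0$, the first order part of $R^n(e_1+e_2)$ is $e_1+e_2=V_1^*$. Its part
of order $k$ is obtained by iterating the right side of \eqref{eq:FPk}. By
induction on $k$ the inhomogeneous term converges as $n\to\infty$, and $DE_1$ is
a contraction, so this part converges to $V_k^*$. This is condition (4) of
Definition~\ref{def}.

\begin{remark}
The solution is also unique among formal power series in $\eps$ whose
coefficients have finite norm at each order in the sources. Indeed, $1-DE_1$ and
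$\gamma^{-\eta_i}-A_i(1-\Pi_i)$ are invertible at $\eps=0$, hence as formal
series, and the second operator annihilates $(1-\Pi_i)v_i$.
\end{remark}

\section{Pointwise control of the response functions}\label{sec:resp}

We treat the two sources together. We drop the index $i$ from
$\Delta_i$, $v_i$, $\cO^{(i)}$, $Q^{(i)}$, $\mathcal E_i$, and denote the source
by $J$. For $i=1$, read $J(y)J(x)$ as $\phi_b(y)\phi_a(x)$, and attach the
indices $a,b$ to the points $x,y$. Define the observable
\[
B(x,y)=DE_2\big(\cO(x),\cO(y)\big).
\]
By Lemma~\ref{lem:S}(iii) and Lemma~\ref{lem:D}, it is analytic in $\eps$ for all
$x,y$, and
\begin{equation}\label{eq:B}
\|B(x,y)\|_\rho\le Ce^{-c|x-y|^\sigma}.
\end{equation}

\begin{proposition}\label{prop}
The function $b(x)=\langle B(x,0)\rangle_{H^*}$ is analytic in $\eps$, and
$|b(x)|\le Ce^{-c|x|^\sigma}$. For $x\ne0$, the corresponding limit in
\eqref{eq:GF} exists and equals
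\begin{equation}\label{eq:resp}
\sum_{k\in\mathbb Z}\gamma^{2k\Delta}\,b(\gamma^kx).
\end{equation}
The series converges absolutely and uniformly for $|\eps|<\eps_0$.
\end{proposition}

The proof also supplies the kernel $(0,2,0,0)$, which is still missing.

\begin{proof}
\emph{The expectation.} Let $L=DE_1$, acting on observables. The term of
$R(H^*+tF)$ linear in $t$ is $tLF$, so
$\langle F\rangle_{H^*}=\lim_n(L^nF)|_{\psi=0}$. Apply Lemma~\ref{lem:gap} with
$e=1$, $A=L$, $A^0=D$, and $Y$ the space of observables with no constant term.
Its hypotheses hold by Lemma~\ref{lem:D} and \eqref{eq:E1}. Since $L1=1$, we
have $Z=1$ and the range of $\Pi$ consists of the constants. Consequently
\begin{equation}\label{eq:state}
\sup_n\|L^n\|\le C,\qquad L^nF\to\langle F\rangle_{H^*}\,1,\qquad
\langle LF\rangle_{H^*}=\langle F\rangle_{H^*},
\end{equation}
and $\langle\cdot\rangle_{H^*}$ is a uniformly bounded functional, analytic in
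$\eps$.

\emph{The second order kernels.} Say that
$U=\frac12\iint J(y)J(x)F(x,y)\,dx\,dy$ has density $F$, where each $F(x,y)$ is
an observable. Then $E_1U$ has density $E_1F(x,y)$ and, by a change of
variables, $DU$ has density $\gamma^{2\Delta}DF(\gamma x,\gamma y)$. By
Section~\ref{sec:higher}, the part of $V_2^*$ quadratic in $J$ is
$\sum_{k\ge1}(DE_1)^{k-1}\frac12DE_2(v,v)$. Its density is therefore
\begin{equation}\label{eq:Q}
Q(x,y)=\sum_{k\ge1}\gamma^{2k\Delta}\,L^{k-1}B(\gamma^kx,\gamma^ky).
\end{equation}
To bound it, note that $\Re\Delta$ stays in a compact subset of $(0,\infty)$,
and that
\begin{equation}\label{eq:sum}
\sum_{k\in\mathbb Z}(\gamma^kt)^{2\Re\Delta}e^{-\frac c2(\gamma^kt)^\sigma}\le C
\qquad\text{for all }t>0,
\end{equation}
because the left side is invariant under $t\mapsto\gamma t$ and bounded on
$[1,\gamma]$. By \eqref{eq:B}, \eqref{eq:state} and \eqref{eq:sum}, the series
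\eqref{eq:Q} converges for $x\ne y$, constant term included, uniformly in
$\eps$. Its sum is analytic in $\eps$, and
\begin{equation}\label{eq:Qbound}
\|Q(x,0)\|_\rho\le C\,|x|^{-2\Re\Delta}\,e^{-\frac c2|x|^\sigma}.
\end{equation}

Clearly $Q(x,y)=\gamma^{2\Delta}(LQ+B)(\gamma x,\gamma y)$, which is
\eqref{eq:FPk} for all the kernels quadratic in $J$. For $i=2$, the function
$\frac12Q|_{\psi=0}$ thus provides the kernel $(0,2,0,0)$. It is unique: the
difference $f$ of two solutions obeys $f(x)=\gamma^{2n\Delta}f(\gamma^nx)$ for
all $n$, and so vanishes by rapid decay. It satisfies condition (4), since at
$\eps=0$ the iterates $R^n(e_1+e_2)$ give the partial sums of \eqref{eq:Q}.

\emph{The limit.} The second derivative of $W_h=(D^hV^*)|_{\psi=0}$ is
\[
\gamma^{2h\Delta}\,Q(\gamma^hx,0)\big|_{\psi=0}
=\sum_{k>h}\gamma^{2k\Delta}\,
\big(L^{k-h-1}B(\gamma^kx,0)\big)\big|_{\psi=0}.
\]
As $h\to-\infty$, the $k$-th term tends to $\gamma^{2k\Delta}b(\gamma^kx)$ by
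\eqref{eq:state}. It is bounded by
$C\gamma^{2k\Re\Delta}e^{-c(\gamma^k|x|)^\sigma}$, which is summable over
$k\in\mathbb Z$, uniformly in $\eps$. Dominated convergence gives
\eqref{eq:resp}. The claims about $b$ follow from \eqref{eq:B} and
\eqref{eq:state}.
\end{proof}

The series \eqref{eq:resp} is analytic in $\eps$, and a shift of its summation
index gives \eqref{eq:scale}. Together with Section~\ref{sec:FP} and
Appendix~\ref{app:A}, this proves Theorem~\ref{th:1}.

\section{Decay of the correction terms}\label{sec:corr}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Apply the bounded analytic functional $\langle\cdot\rangle_{H^*}$ to
\eqref{eq:Q}. By \eqref{eq:state},
\[
\mathcal E(x)=\langle Q(x,0)\rangle_{H^*}
=\sum_{k\ge1}\gamma^{2k\Delta}\,b(\gamma^kx).
\]
This is analytic in $\eps$ and is bounded as in \eqref{eq:Qbound}. Since
$|x|\ge\min\{1,|x|\}$, the theorem follows.
\end{proof}

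\begin{remark}
The leading terms of the response functions, computed in
\cite[Appendix B]{GMRS}, follow as well. At $\eps=0$ we have
$\sum_hg_h(x)=C_0|x|^{-d/2}$. Moreover $b=\Omega g_0$ for the field, and
$b=-2N(g_0^2+2g_0\sum_{h<0}g_h)$ for the density, for which \eqref{eq:resp}
telescopes. By \eqref{eq:sum}, $|x|^{2\Delta}$ times \eqref{eq:resp} is bounded
uniformly in $x$ and $\eps$. Schwarz's lemma then gives, uniformly in $x$,
\[
\mathcal G^*(x)=\big(C_0\Omega+O(\eps)\big)|x|^{-2\Delta_1},\qquad
\mathcal F^*(x)=\big(-2NC_0^2+O(\eps)\big)|x|^{-2\Delta_2}.
\]
\end{remark}

\appendix

\section{First order computation of \texorpdfstring{$\eta_2$}{eta2}}
\label{app:A}

A dot denotes $d/d\eps$ at $\eps=0$. We have
$\gamma^{-\eta_2}DTS_1e_2=e_2$ for all $\eps$. Differentiating $A_2v_2=Z_2v_2$
therefore gives, with all operators at $\eps=0$,
\begin{equation}\label{eq:dot}
\dot Z_2\,e_2+\dot v_2=DT\big(S_1\dot v_2+S_2(e_2,\dot H^*)\big),\qquad
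\dot v_2\in Y_2,\qquad
\dot H^*=\dot\nu^*\!\int\psi^2+\dot\lambda^*\!\int\psi^4 .
\end{equation}
The term $S_2(e_2,\dot H^*)$ has $l\le4$, and its part with $l=4$ is
$\dot\lambda^*\Theta[g_0]$, where
\[
\Theta[g]=-8\iint J(x)\,g(x-y)\,\big(\psi(x)\cdot\psi(y)\big)\,\psi^2(y)\,dx\,dy .
\]
The compression of $DTS_1$ to $Y_2$ is a contraction and does not raise $l$. So
$\dot v_2$ also has $l\le4$. Since $D\Theta[g_h]=\Theta[g_{h+1}]$, its part with
$l=4$ is $\dot\lambda^*\Theta[g_>]$, where $g_>=\sum_{h\ge1}g_h\in L^1$.

Now take the coefficient of $e_2$ in \eqref{eq:dot}. The part of $\dot v_2$ with
$l=2$ contains derivatives and does not contribute. Neither do the terms with a
single line between $x$ and $y$, because $\int g_0=\int g_>=0$. Two terms
remain. The first has two lines $g_0$ between $\psi^2(x)$ and $\psi^4(y)$. The
part of $(\psi+\xi)^4$ quadratic in $\xi$ is $2\psi^2\xi^2+4(\psi\cdot\xi)^2$,
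and Wick's rule gives
\begin{equation}\label{eq:wick}
\langle\xi^2(x);\xi^2(y)\rangle=-2Ng_0^2,\qquad
\langle\xi^2(x);(\psi\cdot\xi)^2(y)\rangle=2g_0^2\,\psi^2(y),
\end{equation}
with $g_0=g_0(x-y)$. This contributes $-4(N-2)\dot\lambda^*\int g_0^2$. The
second comes from contracting $\psi(x)$ with a field at $y$ in $\Theta[g_>]$,
which turns $(\psi(x)\cdot\psi(y))\psi^2(y)$ into $(N-2)g_0\,\psi^2(y)$. This
contributes $-8(N-2)\dot\lambda^*\int g_0g_>$. By Parseval's identity and
Frullani's integral,
\begin{equation}\label{eq:I}
\int(g_0^2+2g_0g_>)\,dx
=\int\frac{d^dk}{(2\pi)^d}\,
\frac{(1-\chi(\gamma k))^2-(1-\chi(k))^2}{|k|^d}=\omega\log\gamma .
\end{equation}
Thus $\dot Z_2=-4(N-2)\dot\lambda^*\omega\log\gamma$. By \eqref{eq:v} and
\eqref{eq:H}, $\dot\eta_2=2(N-2)/(N-8)$, which is \eqref{eq:eta}.

\section{The fixed point without sources}\label{app:B}

Write a trimmed potential of order zero, rotation and reflection invariant as in
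\cite{GMR21}, as $H=\nu\int\psi^2+\lambda\int\psi^4+u$, with $u$ irrelevant.
Lemmas~\ref{lem:S} and~\ref{lem:D} do not involve $H^*$. They show that $RH$ is
analytic in $(H,\eps)$ for $\|H\|_\rho<1$, and that its linear part $DTS_1$
differs from $D$ by at most $C_T\delta$. The map $D$ multiplies $\nu$ by
$\gamma^{d/2+\eps}$ and contracts $u$. So $1-D$ has an inverse on the variables
$(\nu,u)$, bounded independently of $\rho$.

Take $\delta$ small, that is, $\rho$ large. The implicit function theorem then
solves the $\nu$ and $u$ components of $RH=H$, uniquely near $0$ and
analytically in $(\lambda,\eps)$. The solution vanishes at $\lambda=0$. Since
$DTS_1$ preserves the span of $\int\psi^2$ and $\int\psi^4$, we have
$u=O(\lambda^2)$.

The coefficient of $\lambda^2$ in the remaining equation, at $\eps=0$, is found
as in Appendix~\ref{app:A}. At this order $u$ has $l\le6$, and its part with
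$l=6$ is the one-line term of $\frac{\lambda^2}2S_2(\int\psi^4,\int\psi^4)$,
with $g_0$ replaced by $g_>$. Terms with one line between the vertices have no
local quartic part. For constant $\psi$, \eqref{eq:wick} and
$\langle(\psi\cdot\xi)^2(x);(\psi\cdot\xi)^2(y)\rangle=2g_0^2\psi^4$ show that
two lines between two quartic vertices give $(-8N+32+32)\,g_0^2\,\psi^4$. Adding
a second line to the sextic term gives the same expression, with $g_0^2$
replaced by $2g_0g_>$. By \eqref{eq:I}, the equation is
\[
\lambda=\gamma^{2\eps}\lambda\,
\big(1-4(N-8)\,\omega\lambda\log\gamma+O(|\lambda|^2+|\lambda\eps|)\big).
\]
Divide by $\lambda$ and apply the implicit function theorem again, using
$N\ne8$. This gives an analytic solution satisfying \eqref{eq:H}. For small
$\eps\ne0$ it is the only non-zero fixed point near $0$. Hence it does not
depend on $\rho$, and it is the fixed point of \cite{GMR21}.

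\end{document}
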